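# Limit laws for kernel deconvolution at every supersmooth exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Es and Uh proved asymptotic normality of the deconvolution kernel density estimator when the error characteristic function is asymptotically real and decays like $\exp(-|t|^\lambda/\mu)$ with $\lambda>1$, and the data have finite variance. We treat every $\lambda>0$, allow skewed errors and drop the moment assumption. We obtain the exact asymptotic variance, a Berry–Esseen bound, and a necessary and sufficient bandwidth condition. We then find the limit law of the maximal deviation over an interval. It is Rayleigh for $\lambda>1$, that of the maximum modulus of a complex Gaussian process for $\lambda=1$, and Gumbel for $\lambda<1$. This answers a question of van Es and Gugushvili, who treated $\lambda=2$.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. copies of $X=Y+Z$, where $Y$ and $Z$ are independent and $Z$ has a known characteristic function $\phi$ without real zeros. The law of $Y$ is arbitrary, and $g$ denotes the density of $X$. The estimator is
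$$f_{nh}(x)=\frac1{2\pi n}\sum_{j=1}^n\int e^{it(X_j-x)}\frac{\phi_w(ht)}{\phi(t)}\,dt .$$
Throughout, $n\to\infty$, $h=h_n\to0$ and $T=1/h$. We always assume the kernel condition of [1].

**Condition W.** The function $\phi_w$ is real, even, bounded and measurable, and vanishes outside $[-1,1]$. For some $A\ne0$ and $\alpha\ge0$, we have $\phi_w(1-s)\sim As^\alpha$ as $s\downarrow0$.

As in [1], we centre at $Ef_{nh}$. The bias is that of an ordinary kernel estimator and is not studied here.

Fan [6] proved studentized central limit theorems without identifying the variance. The explicit results mostly concern errors with
$$\phi(t)\sim C_0t^{\lambda_0}e^{-t^\lambda/\mu}\qquad(t\to+\infty).\tag{1}$$
The best ones known to us are the following.

- **Van Es and Uh [1]** prove pointwise normality with explicit variance for $\lambda>1$, real $C_0$ and $EX^2<\infty$. They also treat interval probabilities along three classes of bandwidth sequences.
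- **Van Es and Uh [2]** treat exactly symmetric stable errors with $1/3<\lambda\le2$ and the sinc kernel, assuming $nh\to\infty$ when $\lambda<1$. They discovered that the variance changes form at $\lambda=1$. For more general kernels they refer to the thesis [3], which we have not consulted.
- **Van Es and Gugushvili [4]** prove a Rayleigh limit for the maximal deviation. They need $\lambda=2$, real $C_0$, $EX^2<\infty$, and relative error $o(1/t)$ in (1). They leave open whether $\lambda=2$ can be relaxed. They note that their result confirms, for $\lambda=2$, a conjecture in [5] that the supersmooth limit is not Gumbel.

Bissantz et al. [5] prove a Gumbel limit for polynomially decaying $\phi$. Kato and Sasaki [7] construct bootstrap bands, also for supersmooth errors, without identifying a limit law. Pointwise theorems for $\log\chi^2$ errors and for a multiplicative analogue are stated in [8, 9]. The normalization in [9] contains a logarithmic factor.

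## 2. New results

**Condition S.** As $t\to+\infty$, $\phi(t)\sim e^{-\psi(t)}$, where $\psi$ is a complex $C^1$ function with
$$b(t)\psi'(t)\to1+i\beta .$$
Here $\beta\in\mathbb R$, and $b(\cdot)>0$ is regularly varying with index $1-\lambda$ for some $\lambda>0$.

Relation (1), with any $\lambda>0$ and complex $C_0\neq0$, is the case $b(t)=(\mu/\lambda)t^{1-\lambda}$, $\beta=0$. Condition S also covers all skewed strictly stable laws of index other than 1, and the inverse Gaussian laws.

Write $b=b(T)$, $B=\max(1,b)$, and
$$a_T=\frac{|A|\,\Gamma(\alpha+1)\,b^{\alpha+1}h^\alpha}{\pi|\phi(T)|},\qquad V_T(x)=E\big[1+(\beta+b(X-x))^2\big]^{-\alpha-1}.$$
Fix a compact interval $I$ of length $|I|>0$. **If $b(t)$ is unbounded as $t\to\infty$, we assume $g>0$ on $I$.** Put
$$D_n(x)=\frac{f_{nh}(x)-Ef_{nh}(x)}{\sqrt{\operatorname{Var}f_{nh}(x)}},\qquad M_n=\sup_I|D_n|,\qquad S_n=\frac{\sqrt n}{a_T}\sup_I|f_{nh}-Ef_{nh}|.$$
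Positive constants $c,C$ do not depend on $n$, $h$ or $x\in I$, and inequalities are asserted for large $T$.

**Theorem 1 (pointwise law).** Under Condition S, uniformly in $x\in I$,
$$n\operatorname{Var}f_{nh}(x)\sim\tfrac12a_T^2V_T(x),\tag{2}$$
$$\sup_z|P(D_n(x)\le z)-\Phi(z)|\le C\sqrt{B/n}.\tag{3}$$
Moreover, $D_n(x)\Rightarrow N(0,1)$ if and only if $b/n\to0$. Finally,
$$V_T(x)\to(1+\beta^2)^{-\alpha-1}\ \text{ if }b\to0,\qquad V_T(x)\sim\frac{\sqrt\pi\,\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}\,\frac{g(x)}b\ \text{ if }b\to\infty.$$

This contains the density theorems of [1] and [2]. Under (1) with $\lambda<1$, it removes the restriction $\lambda>1/3$ and replaces $nh\to\infty$ by the sharp condition $nh^{1-\lambda}\to\infty$.

Call a centred complex Gaussian process $U$ *proper* if $EU(x)U(x')=0$ for all $x,x'$. Let $\mathcal R$ have the Rayleigh law, $P(\mathcal R>u)=e^{-u^2/2}$ for $u\ge0$.

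**Theorem 2 (maximal deviation).** Assume Condition S.

(a) If $b\to0$, in particular if $\lambda>1$, then
$$M_n\Rightarrow\mathcal R,\qquad S_n\Rightarrow 2^{-1/2}(1+\beta^2)^{-(\alpha+1)/2}\,\mathcal R .$$

(b) If $b\to b_0\in(0,\infty)$, then
$$M_n\Rightarrow\sup_{x\in I}\frac{\sqrt2\,|U(x)|}{\sqrt{E|U(x)|^2}},\qquad S_n\Rightarrow\sup_I|U|.$$
Here $U$ is the proper Gaussian process with
$$EU(x)\overline{U(x')}=E\,K(b_0(X-x))\overline{K(b_0(X-x'))},\qquad K(y)=(1+i(\beta+y))^{-\alpha-1}.$$

(c) If $b\to\infty$, in particular if $\lambda<1$, and if $b\log^7(nT)=o(n)$, then for every real $z$,
$$P\left(\frac{M_n^2}2-\log\Big(\frac{b|I|}2\sqrt{\frac{(2\alpha+1)\log b}{\pi}}\Big)\le z\right)\to\exp(-e^{-z}).$$

All three limits for $M_n$ persist if $n\operatorname{Var}f_{nh}(x)$ is replaced by the sample variance of the $n$ terms whose average is $f_{nh}(x)$.

Thus, under (1), the limit is Gumbel exactly when $\lambda<1$. The non-Gumbel behaviour found in [4] extends to all $\lambda\ge1$ and no further. No rate of convergence in (1) is needed.

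The bandwidth conditions are mild. By (2), any bandwidth that keeps $\operatorname{Var}f_{nh}(x)$ bounded has $T=O((\log n)^{2/\lambda})$, so it satisfies them.

The method gives two complements. The first covers $\log\chi^2$, Gumbel and skewed 1-stable errors, which fail Condition S.

**Theorem 3 (logarithmic phase).** Suppose that, for some $\epsilon\in(0,1]$, $\mu>0$, complex $C_0\ne0$, and real $\lambda_0,\delta,\gamma$ with $\gamma\ne0$,
$$\phi(t)=C_0t^{\lambda_0}e^{-t/\mu+i\gamma t\log t+i\delta t}(1+O(t^{-\epsilon})),\qquad\phi_w(1-s)=As^\alpha(1+O(s^\epsilon)).$$
Set $b=\mu$ and $\beta=-\mu(\gamma\log T+\gamma+\delta)$. Then (2) holds, and (3) holds with $(\log T)^{2\alpha+2}$ in place of $B$. If also $E|X|^{2\alpha+2}<\infty$, then for every sequence $h\to0$,
$$V_T(x)\sim(\mu|\gamma|\log T)^{-2\alpha-2},\qquad D_n(x)\Rightarrow N(0,1),\qquad M_n\Rightarrow\mathcal R .$$

For example, $\log\chi_1^2$ errors have $\phi(t)=2^{it}\Gamma(\frac12+it)/\sqrt\pi$. With the sinc kernel and $EY^2<\infty$, Stirling's formula gives $n\operatorname{Var}f_{nh}(x)\sim e^{\pi/h}/(4\pi^2\log^2h)$.

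The second complement removes the bandwidth conditions from the interval theorem of [1].

**Theorem 4 (interval probabilities).** Assume Condition S with $\lambda>1$, and $EX^2<\infty$. Fix $x_0$ and $\ell>0$, and let $F_n=\int_{x_0-\ell}^{x_0+\ell}f_{nh}$. For every sequence $h\to0$, we have $(F_n-EF_n)/\sqrt{\operatorname{Var}F_n}\Rightarrow N(0,1)$ and
$$n\operatorname{Var}F_n\sim2a_T^2h^2\,E\big|\Lambda_T+i(\alpha+1)\ell b^2\cos(\ell T)(X-x_0)\big|^2 .$$
Here $\Lambda_T$ is the explicit integral defined in Section 7. It satisfies
$$\Lambda_T=K(0)\Big(\sin\ell T-\frac{(\alpha+1)\ell b}{1+i\beta}\cos\ell T\Big)+o(|\sin\ell T|+b).\tag{4}$$

If $\beta=0$ and $\tan(\ell T)/(\ell b)\to\varrho\in\mathbb R$, then $|\Lambda_T|/(\ell b)\to|\varrho-\alpha-1|$. Part (c) of the interval theorems in the arXiv version of [1] has $|\varrho|+\alpha+1$ here, which is correct only for $\varrho\le0$. At $\varrho=\alpha+1$ the leading terms cancel, and Theorem 4 covers this case too.

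**Credit for methods.** Rescaling near the cutoff frequency comes from [1, 2], and the Rayleigh mechanism from [4]. Section 5 uses Berman's blocking method (see [12]) and recovers Rice's crossing rate for envelopes. Gaussian approximations of Chernozhukov–Chetverikov–Kato type were applied to deconvolution in [7].

Besides textbook results, we use two published inequalities.

**Normal comparison [10, Theorem 2.1].** Let $(\zeta_j^0)$ and $(\zeta_j^1)$ be centred Gaussian vectors with unit variances and correlations $r_{ij}^0,r_{ij}^1$. Put $\rho_{ij}=\max(|r^0_{ij}|,|r^1_{ij}|)$. Then
$$\big|P(\max_j\zeta_j^1\le u)-P(\max_j\zeta_j^0\le u)\big|\le\frac1{2\pi}\sum_{i<j}|\arcsin r^1_{ij}-\arcsin r^0_{ij}|\,e^{-u^2/(1+\rho_{ij})}.\tag{5}$$

**High-dimensional central limit theorem [11, Proposition 2.1].** Take $n\ge4$ i.i.d. centred vectors in $\mathbb R^p$, $p\ge3$, whose coordinates have unit variance and are bounded by $B_n\ge1$. Uniformly over rectangles, the law of their sum divided by $\sqrt n$ differs from the Gaussian law with the same covariance by at most
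$$C\big(B_n^2\log^7(pn)/n\big)^{1/6}.\tag{6}$$

## 3. The envelope representation and Theorem 1

For $0<v<T/b$ define
$$q_T(v)=\frac{\phi_w(1-bv/T)}{A\Gamma(\alpha+1)(b/T)^\alpha}\,\frac{\phi(T)}{\phi(T-bv)},$$
and set $q_T=0$ elsewhere. Put
$$q(v)=\frac{v^\alpha e^{-(1+i\beta)v}}{\Gamma(\alpha+1)}\mathbf 1_{v>0},\qquad K_T(y)=\int q_T(v)e^{-ivy}dv .$$
Note that $K(y)=\int q(v)e^{-ivy}dv$. Let $\theta=\arg(A/\phi(T))$ and $\omega(x)=e^{i(\theta-Tx)}$, and set
$$H_x(y)=e^{iTy}K_T(b(y-x))=\int q_T(v)e^{ibvx}e^{i(T-bv)y}dv,\qquad\xi_x=\operatorname{Re}(\omega(x)H_x).\tag{7}$$
The substitution $t=T-bv$ gives the exact identity
$$f_{nh}(x)=\frac{a_T}n\sum_{j=1}^n\xi_x(X_j).$$
The factor $\omega$ oscillates on the scale $1/T$, while $H_x$ varies in $x$ on the longer scale $1/b$.

Inside expectations, $H_x$ and $\xi_x$ are evaluated at $X$. Put $\sigma^2(x)=\operatorname{Var}\xi_x$. Call a quantity *negligible* if it is $O(T^{-N})$ for every $N$. Condition S gives $\operatorname{Re}\psi(T)\ge T^{\lambda/2}$, so $\phi(T)$ is negligible. In particular, $g$ exists and is bounded and uniformly continuous.

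**Lemma 1.** Assume Condition S.

1. We have $q_T\to q$ pointwise and $|q_T(v)|\le Ce^{-cv}$. Hence, for every $j\ge0$, $K_T^{(j)}\to K^{(j)}$ uniformly and in $L^2(\mathbb R)$.
2. $EH_x$ and $EH_xH_{x'}$ are negligible, uniformly in $x,x'$.
3. Uniformly on $I$, $\;2\sigma^2(x)\sim E|H_x|^2\sim V_T(x)\asymp1/B$.

*Proof.* **Part 1.** Regular variation gives $b/T\to0$, and $b(sT)/b(T)\to s^{1-\lambda}$ uniformly for $s\in[1/2,1]$. Hence $\psi(T)-\psi(T-bv)\to(1+i\beta)v$, which proves pointwise convergence.

Also $\operatorname{Re}\psi'\ge c/b$ on $[T/2,T]$. Therefore $|\phi(T)/\phi(T-bv)|\le Ce^{-cv}$ for $v\le T/(2b)$. Since $\operatorname{Re}\psi$ is eventually increasing and $\phi$ is continuous without zeros, $|\phi(t)|\ge c|\phi(T/2)|$ on $[0,T/2]$. So for $T/(2b)\le v\le T/b$ the ratio is at most $Ce^{-cT/(2b)}\le Ce^{-cv/2}$.

Together with $|\phi_w(1-s)|\le Cs^\alpha$, this proves the bound on $q_T$. Dominated convergence and Plancherel's theorem give the claims about $K_T$.

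**Part 2.** Insert (7). The parts of the integrals where an integration variable exceeds $T/(2b)$ are $O(e^{-cT/b})$, which is negligible. In the remaining parts, the characteristic function of $X$ is evaluated at points $t\ge T/2$, where its modulus is at most $|\phi(t)|$.

**Part 3.** Clearly $V_T\le\min(1,\|g\|_\infty\|K\|_2^2/b)$. If $b$ is bounded, tightness of $X$ gives $V_T\ge c$. Otherwise $g\ge c$ near $I$, so $V_T(x)\ge cP(|X-x|\le1/B)\ge c/B$. Next,
$$E|(K_T-K)(b(X-x))|^2\le\min\big(\|K_T-K\|_\infty^2,\ \|g\|_\infty\|K_T-K\|_2^2/b\big)=o(1/B).$$
Thus $E|H_x|^2\sim V_T(x)$. Finally, part 2 gives
$$\operatorname{Cov}(\xi_x,\xi_{x'})=\tfrac12\operatorname{Re}\big(\omega(x)\overline{\omega(x')}\,EH_x\overline{H_{x'}}\big)+\text{negligible}.\tag{8}$$
Take $x'=x$. ∎

**Proof of Theorem 1.** Part 3 of Lemma 1 is (2). The limits of $V_T$ follow by dominated convergence, using $bV_T(x)=\int|K(y)|^2g(x+y/b)\,dy$ for the second.

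Since $|\xi_x|\le C$, we have $E|\xi_x-E\xi_x|^3\le C\sigma^2(x)$. The Berry–Esseen theorem gives the bound $C/(\sigma(x)\sqrt n)$. This proves (3) and the sufficiency of $b/n\to0$.

Conversely, suppose $n\le Cb$ along a subsequence. Then $b\to\infty$ and $n\sigma^2(x)\le C$ along it. Choose $\eta>0$ so small that, for large $T$,
$$|K_T(y)-K(0)|\le|K(0)|/8\qquad(|y|\le\eta).$$
For $|y-x|\le\eta/b$, the function $\xi_x(y)$ is then within $|K(0)|/8$ of a sinusoid with amplitude $|K(0)|$ and frequency $T$. Since $T/b\to\infty$, $g(x)>0$ and $E\xi_x\to0$,
$$P\big(|\xi_x-E\xi_x|>|K(0)|/4\big)\ge c/b\ge c'\sigma^2(x).$$
As $\sqrt n\,\sigma(x)$ is bounded, Lindeberg's condition fails. The summands are identically distributed, so Feller's converse theorem excludes convergence to $N(0,1)$. ∎

## 4. Proof of Theorem 2(a) and (b)

Write $\mathbb G_nF=n^{-1/2}\sum_j(F(X_j)-EF(X))$. Let $e_n(t)=\mathbb G_ne^{it\cdot}$ and $U_n(x)=\mathbb G_nH_x$. Then $D_n=\operatorname{Re}(\omega U_n)/\sigma$ and $S_n=\sup_I|\operatorname{Re}(\omega U_n)|$. By (7),
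$$U_n^{(j)}(x)=\int q_T(v)(ibv)^je^{ibvx}e_n(T-bv)\,dv .$$
Since $E|e_n(t)|\le1$, Lemma 1 gives
$$E\sup_x|U_n^{(j)}(x)|\le Cb^j,\qquad j=0,1.\tag{9}$$

For any complex $C^1$ function $F$ on $I$, and $2\pi h\le|I|$,
$$0\le\sup_I|F|-\sup_I|\operatorname{Re}(\omega F)|\le2\pi h\sup_I|F'|.\tag{10}$$
Indeed, if $x_*$ maximizes $|F|$, then some $x\in I$ within $2\pi h$ of $x_*$ has $\omega(x)F(x_*)=|F(x_*)|$.

Let $b\to b_0\in[0,\infty)$. By (9), $U_n$ is tight in $C(I;\mathbb C)$. Its summands are uniformly bounded. By Lemma 1, $EU_n(x)\overline{U_n(x')}$ and $EU_n(x)U_n(x')$ converge to the corresponding moments of $U$. The Lindeberg theorem therefore gives $U_n\Rightarrow U$.

Also $2\sigma^2\to V:=E|U|^2$ uniformly, and $V$ is smooth and positive. Applying (9) and (10) to $U_n$ and to $U_n/\sqrt V$ proves (b). If $b_0=0$, then $U$ is constant in $x$, and $|U|$ has the law of $|K(0)|\mathcal R/\sqrt2$. This proves (a). ∎

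## 5. Extremes of almost stationary envelopes

Condition S gives no rate for $q_T\to q$. We therefore need an extreme value theorem that requires no rate of convergence to stationarity.

**Lemma 2.** Let $J=J_T$ be compact intervals with lengths $L\to\infty$. Let $W=W_T$ be smooth proper Gaussian processes on $J$, and suppose that $r_T(s,t)=\frac12EW(s)\overline{W(t)}$ satisfies $r_T(s,s)=1$. Let $r$ be the characteristic function of a probability density with mean zero, variance $\kappa^2$ and all moments finite. Assume:

(i) $\partial_s^j\partial_t^k\{r_T(s,t)-r(s-t)\}\to0$ uniformly on $J^2$, for $0\le j,k\le3$;

(ii) $\sum_{j\in\mathbb Z}\sup_{t\in J\cap[j,j+1]}|r_T(s,t)|^2\le C$ for all $s\in J$.

Then $\sup_J(|W|+|W'|)=O_P(\sqrt{\log L})$, and
$$P\Big(\tfrac12\sup_J|W|^2-\log\big(\kappa L\sqrt{(\log L)/\pi}\big)\le z\Big)\to\exp(-e^{-z}).$$

*Proof.* Fix $z$, and define $u>0$ and $\nu$ by
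$$u^2/2=\log\big(\kappa L\sqrt{(\log L)/\pi}\big)+z,\qquad\nu=\kappa ue^{-u^2/2}/\sqrt{2\pi}.$$
Then $u^2\sim2\log L$ and $L\nu\to e^{-z}$. All estimates below are uniform in the position within $J$.

**Step 1: a short interval rarely contains two high excursions.** Put $W_2=W''+\kappa^2W$ and $\mathbf W=(W,c_1W',c_1W_2)$. We have $r'(0)=0$ and $r''(0)=-\kappa^2$. So by (i), the matrix $\frac12E\mathbf W(s)\mathbf W(s)^*$ tends to a block diagonal matrix $1\oplus c_1^2\Sigma$. Fix $c_1\in(0,1]$ with $c_1^2\|\Sigma\|\le1$.

For every fixed $\vartheta\in(0,1)$, the expectation $Ee^{\vartheta|\mathbf W(s)|^2/2}$ is then bounded for large $T$. Each moment of $|\mathbf W'(s)|$ is also bounded. If $\Delta\subset J$ is an interval of length at most 1 and $s_0\in\Delta$, then
$$\sup_\Delta e^{\vartheta|\mathbf W|^2/2}\le e^{\vartheta|\mathbf W(s_0)|^2/2}+\int_\Delta|\mathbf W||\mathbf W'|e^{\vartheta|\mathbf W|^2/2}.$$
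By Hölder's inequality, the right side has bounded expectation.

Fix $\epsilon\in(0,1)$ so small that
$$2\epsilon/c_1^2+2\sqrt\epsilon/c_1<\kappa^2(1-\epsilon),$$
and let $\mathcal E_\Delta=\{\sup_\Delta|\mathbf W|^2\le(1+\epsilon)u^2\}$. Markov's inequality with $\vartheta=(1+\epsilon/2)/(1+\epsilon)$ gives
$$P(\mathcal E_\Delta^c)\le Ce^{-(1+\epsilon/2)u^2/2}.\tag{11}$$
A union bound over $O(L)$ intervals proves the first assertion of the lemma.

Now let $|\Delta|\le\eta:=c_1\epsilon/2$ and put $R=|W|^2$. On $\mathcal E_\Delta$ we have $|R'|\le2u^2/c_1$. If $R$ takes the value $u^2$ in $\Delta$, it follows that $R\ge(1-\epsilon)u^2$ throughout $\Delta$. Then $|W'|^2+|W_2|^2\le2\epsilon u^2/c_1^2$, and so
$$\tfrac12R''=|W'|^2-\kappa^2R+\operatorname{Re}(\overline WW_2)<0\quad\text{on }\Delta.$$
Thus, on $\mathcal E_\Delta$, the set $\{s\in\Delta:|W(s)|>u\}$ is an interval, possibly empty. The same is trivially true if $R$ does not take the value $u^2$.

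**Step 2: the exceedance probability of a short interval.** Let $d=(\log L)^{-2}$ and $\mathcal G=J\cap d\mathbb Z$. For neighbouring grid points put $\tau^2=1-|r_T(s+d,s)|^2$. The function $y\mapsto1-|r_T(s+y,s)|^2$ and its first derivative vanish at 0. By (i), its second derivative is $2\kappa^2+o(1)$ on $[0,d]$. Hence $\tau\sim\kappa d$ and $\tau u\to0$.

We have $W(s+d)=r_T(s+d,s)W(s)+\tau\zeta$, where $\zeta$ is independent of $W(s)$ and has independent standard normal real and imaginary parts. Conditioning on the Rayleigh variable $|W(s)|=u+\tau y$ gives
$$P(|W(s)|>u\ge|W(s+d)|)=\tau\int_0^\infty(u+\tau y)e^{-(u+\tau y)^2/2}\,\pi_T(y)\,dy,$$
where
$$\pi_T(y)=P\big(\big|\sqrt{1-\tau^2}\,(u+\tau y)+\tau\zeta\big|\le u\big).$$
For fixed $y$ and $\zeta$, this modulus equals $u+\tau(y+\operatorname{Re}\zeta)+o(\tau)$. So $\pi_T(y)\to\Phi(-y)$. Taking real parts also gives $\pi_T(y)\le\Phi(1-y/2)$. The ratio of $(u+\tau y)e^{-(u+\tau y)^2/2}$ to $ue^{-u^2/2}$ is at most 1 and tends to 1. Since $\int_0^\infty\Phi(-y)\,dy=(2\pi)^{-1/2}$, dominated convergence yields
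$$P(|W(s)|>u\ge|W(s+d)|)\sim d\nu .$$

Let $\Delta$ have a fixed length in $(0,\eta]$, and let $N$ count these grid downcrossings within $\Delta$. Then $EN\sim|\Delta|\nu$. Always $N\le1/d$, and $N\le1$ on $\mathcal E_\Delta$ by Step 1. So (11) gives
$$0\le EN-P(N\ge1)\le d^{-1}P(\mathcal E_\Delta^c)=o(\nu).$$
If $|W|>u$ at some grid point of $\Delta$ but $N=0$, then $|W|>u$ at its last grid point. This has probability $e^{-u^2/2}=o(\nu)$. Hence
$$P\big(\max_{\mathcal G\cap\Delta}|W|>u\big)\sim|\Delta|\nu.\tag{12}$$

**Step 3: asymptotic independence.** Fix $\delta\in(0,1)$. Divide $J$ into alternating blocks of length $(1-\delta)\eta$ and gaps of length $\delta\eta$, with a remainder shorter than $\eta$. Let $\widetilde W$ have the law of $W$ on each block and be independent across blocks. By (12), for every $z$,
$$P\big(\max_{\mathcal G\cap\text{blocks}}|\widetilde W|\le u\big)\to\exp(-(1-\delta)e^{-z}).\tag{13}$$

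Take $k=\lceil\log L\rceil$. For every complex $w$,
$$|w|\cos(\pi/k)\le\max_{1\le j\le k}\operatorname{Re}(e^{2\pi ij/k}w)\le|w|.$$
Replacing moduli by these maxima changes the squared maximum of either process by $O_P(u^2/k^2)=o_P(1)$. This does not affect a continuous limit law in $z$.

Apply (5) to the two resulting real Gaussian vectors. Pairs within one block contribute zero. Since $e^{-u^2}\le L^{-2}$, the two probabilities differ by at most
$$Ck^2\sum_{s,t}|r_T(s,t)|\,L^{-2/(1+|r_T(s,t)|)},$$
where $s,t$ run over grid points in different blocks.

Since $r$ is the characteristic function of a density, (i) gives constants $\rho<1$ and $R_0$ such that $|r_T(s,t)|\le\rho$ for $|s-t|\ge\delta\eta$, and $|r_T(s,t)|\le1/4$ for $|s-t|\ge R_0$. There are $O(Ld^{-2})$ pairs with $|s-t|<R_0$. By (ii) and Cauchy–Schwarz, $\sum_{t\in\mathcal G}|r_T(s,t)|\le C\sqrt L/d$. The difference is therefore at most
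$$Ck^2d^{-2}\big(L^{1-2/(1+\rho)}+L^{3/2-8/5}\big)\to0 .$$

So (13) also holds for $W$. By (12), the gaps and the remainder contain a grid exceedance with probability at most $\delta e^{-z}+o(1)$. Letting $\delta\downarrow0$ gives the stated limit for $\max_{\mathcal G}|W|$. Finally,
$$\sup_J|W|^2-\max_{\mathcal G}|W|^2\le2d\sup_J|W||W'|=O_P(d\log L)=o_P(1).\qquad∎$$

## 6. Proof of Theorem 2(c) and studentization

**The Gaussian envelope.** Let $\mathcal W$ be the proper Gaussian process on $I$ with
$$\tfrac12E\mathcal W(x)\overline{\mathcal W(x')}=\frac{EH_x\overline{H_{x'}}}{(E|H_x|^2\,E|H_{x'}|^2)^{1/2}} .$$
Its covariance is smooth, so we may take smooth paths. Put $m=\alpha+\frac12$, $J=bI$ and $W(s)=e^{-ims}\mathcal W(s/b)$. With inner products and norms in $L^2(\mathbb R)$,
$$r_T(s,t)=e^{-im(s-t)}\frac{\langle F_s,F_t\rangle}{\|F_s\|\|F_t\|},\qquad F_s(y)=K_T(y-s)\sqrt{g(y/b)} .$$

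We check the hypotheses of Lemma 2. By Lemma 1, uniform continuity of $g$ and dominated convergence,
$$\sup_{s\in J}\big\|\partial_s^jF_s-\sqrt{g(s/b)}\,\partial_s^jK(\cdot-s)\big\|\to0\qquad(0\le j\le3).$$
The derivatives of $F_s/\|F_s\|$ are given by the quotient rule in terms of the $\partial_s^jF_s$. These expressions are unchanged when all the $\partial_s^jF_s$ are multiplied by one positive number. Since $g(s/b)$ is bounded above and away from zero on $J$, it follows that
$$\sup_{s\in J}\Big\|\partial_s^j\Big(\frac{F_s}{\|F_s\|}-\frac{K(\cdot-s)}{\|K\|}\Big)\Big\|\to0\qquad(0\le j\le3).$$
By Plancherel's theorem, (i) holds with
$$r(t)=\int e^{i(v-m)t}|q(v)|^2dv\Big/\int|q(v)|^2dv .$$
The gamma density proportional to $|q(v)|^2$, that is, to $v^{2\alpha}e^{-2v}$, has mean $m$ and variance $\kappa^2=(2\alpha+1)/4$.

For (ii), let $p_s(y)=K_T(y-s)g(y/b)$, which is bounded in $L^2$. Let $\widehat p_s(v)=\int p_s(y)e^{ivy}dy$ in the $L^2$ sense. Then
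$$\chi(t):=\langle F_s,F_t\rangle=\int\overline{q_T(v)}\,\widehat p_s(v)e^{-ivt}dv .$$
As $(1+v)|q_T(v)|\le C$, both $\chi$ and $\chi'$ are bounded in $L^2(\mathbb R)$. Now (ii) follows from
$$\sum_j\sup_{[j,j+1]}|\chi|^2\le C(\|\chi\|^2+\|\chi'\|^2)$$
and the bound $\|F_t\|\ge c$ on $J$.

Lemma 2, with $L=b|I|$, shows that $\sup_I|\mathcal W|$ obeys the limit law claimed for $M_n$. It also gives $\sup_I|\mathcal W'|=O_P(b\sqrt{\log b})$.

**Transfer to the estimator.** Changes of size $o_P((\log b)^{-1/2})$ in a supremum do not affect this limit law. Let $D^*=\operatorname{Re}(\omega\mathcal W)$. By (10),
$$\sup_I|\mathcal W|-\sup_I|D^*|=O_P\big((b/T)\sqrt{\log b}\big).$$
This is small enough because $b/T\le T^{-\lambda/2}$.

Take a grid $\mathcal I\subset I$ with mesh at most $T^{-3}$ and $O(T^3)$ points. The process $D^*$ has Lipschitz constant $O_P(T^2)$. So does $D_n=\operatorname{Re}(\omega U_n)/\sigma$. To see this, note that $|\partial_x\xi_x|\le CT$, so $\sigma$ is $CT$-Lipschitz. Then use $\sigma^2\ge c/b$ and (9). Restricting either supremum to $\mathcal I$ therefore changes it by $O_P(1/T)$.

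The variables $(\xi_x-E\xi_x)/\sigma(x)$ have unit variance and are bounded by $C\sqrt b$. By (6) and the bandwidth condition, we may replace $(D_n(x))_{x\in\mathcal I}$ by a Gaussian vector with the same covariance. By (8), its correlations differ negligibly from those of $D^*$.

Apply (5) to these two Gaussian vectors, each augmented by its negative. There are $O(T^6)$ terms. All are uniformly negligible, because $\arcsin$ is Hölder continuous. This proves (c).

**Studentization.** Let $\hat\sigma^2(x)$ be the sample variance of the $\xi_x(X_j)$, with divisor $n$. Since $|\xi_x|\le C$,
$$|\hat\sigma^2(x)-\sigma^2(x)|\le Cn^{-1/2}\big(|\mathbb G_n\xi_x|+|\mathbb G_n\xi_x^2|\big).$$
By (7), $\xi_x$ and $\xi_x^2$ are integrals of exponentials $e^{ity}$. The moduli of the weights do not depend on $x$ and have bounded total mass. As in (9), it follows that $\sup_I|\hat\sigma^2-\sigma^2|=O_P(n^{-1/2})$. This suffices for (a) and (b).

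In case (c), $\xi_x$ and $\xi_x^2$ are bounded, have variances $O(1/b)$, and are $CT$-Lipschitz in $x$. Bernstein's inequality and a union bound over $\mathcal I$ give
$$\sup_I\Big|\frac{\hat\sigma^2}{\sigma^2}-1\Big|=O_P\Big(\sqrt{\frac{b\log T}n}+\frac{b\log T}n+\frac b{T^2}\Big)=o_P\Big(\frac1{\log b}\Big).$$
Since $M_n^2=O_P(\log b)$, this completes the proof of Theorem 2. ∎

## 7. Proofs of the complements

**Proof of Theorem 3.** Use the notation of Section 3, where $q$ and $K$ now depend on $T$ through $\beta$. The bound $|q_T(v)|\le Ce^{-cv}$ and part 2 of Lemma 1 used only $|\phi|$, so they remain valid. So does (8).

For $0<v\le\log^2T$, Taylor expansion gives $q_T(v)=q(v)(1+O(T^{-\epsilon/2}))$. Larger $v$ contribute negligibly. Hence
$$\|K_T^{(j)}-K^{(j)}\|_\infty=O(T^{-\epsilon/2}),\qquad j=0,1.$$
Tightness of $X$ gives $V_T\ge c(\log T)^{-2\alpha-2}$, which dominates these errors. The variance formula and the Berry–Esseen bound follow as in Theorem 1.

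Now assume $E|X|^{2\alpha+2}<\infty$. Since $|\beta|\to\infty$, we have $K(y)/K(0)\to1$ and $K'(y)/K(0)\to0$, locally uniformly in $y$. Both ratios are bounded by $C(1+|y|)^{\alpha+1}$. Thus $K_T(\mu(X-x))/K(0)$ tends to 1 in $L^2$, and its $x$-derivative tends to 0 in $L^2$, uniformly on $I$.

This gives $2\sigma^2\sim V_T\sim|K(0)|^2\sim(\mu|\gamma|\log T)^{-2\alpha-2}$. Bounding a supremum by the value at one point plus the integral of the modulus of the derivative, we also get
$$E\sup_I|U_n/K(0)-e_n(T)|\to0 .$$
By the Lindeberg theorem, $e_n(T)$ converges in law to a proper complex normal variable with second absolute moment 1. Rotation invariance of this limit gives $D_n(x)\Rightarrow N(0,1)$. Inequality (10), applied to the constant function $K(0)e_n(T)$, gives $M_n\Rightarrow\mathcal R$. ∎

**Proof of Theorem 4.** Define
$$\tilde q_T(v)=q_T(v)\frac{T\sin(\ell(T-bv))}{T-bv},\qquad\Lambda_T=\int\tilde q_T(v)\,dv,\qquad Q_T(y)=\int\tilde q_T(v)e^{-ibv(y-x_0)}dv .$$
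Integrating (7) over $x$ gives
$$F_n=\frac{2a_Th}n\sum_j\operatorname{Re}\big(\omega(x_0)e^{iTX_j}Q_T(X_j)\big).$$

Write $\mathsf s=\sin\ell T$, $\mathsf c=\cos\ell T$ and $\varepsilon_T=|\mathsf s|+b$. For $v>T/(2b)$, the bound $|\tilde q_T|\le\ell T|q_T|$ gives a negligible contribution. For smaller $v$, use $\sin(\ell(T-bv))=\mathsf s-\ell bv\mathsf c+O(b^2v^2)$ and Lemma 1. This yields
$$\int(1+v)\big|\tilde q_T(v)-q(v)(\mathsf s-\ell bv\mathsf c)\big|\,dv=o(\varepsilon_T),\tag{14}$$
which proves (4). Since $EX^2<\infty$ and $b\to0$, dominated convergence also gives
$$Q_T(X)=\Lambda_T-ib(X-x_0)\int v\tilde q_T(v)\,dv+o_{L^2}(b\varepsilon_T).\tag{15}$$

Put $R_T=\Lambda_T+i(\alpha+1)\ell b^2\mathsf c\,(X-x_0)$. We claim that $\|Q_T(X)-R_T\|_2=o(\|R_T\|_2)$, with norms in $L^2(P)$. By passing to subsequences, it suffices to consider two cases.

- Suppose $|\Lambda_T|\ge c\varepsilon_T$. Then both $Q_T(X)$ and $R_T$ equal $\Lambda_T(1+o_{L^2}(1))$.
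- Suppose $\Lambda_T=o(\varepsilon_T)$. Then (4) forces $\mathsf s=O(b)$, $|\mathsf c|\to1$, $\beta=0$ and $\mathsf s=(\alpha+1)\ell b\mathsf c+o(b)$. By (14),
$$\int v\tilde q_T(v)\,dv=(\alpha+1)\mathsf s-(\alpha+1)(\alpha+2)\ell b\mathsf c+o(b)=-(\alpha+1)\ell b\mathsf c+o(b).$$
So (15) gives $\|Q_T(X)-R_T\|_2=o(b^2)$. On the other hand, $\|R_T\|_2\ge cb^2$ because $\operatorname{Var}X>0$.

The variables $R_T/\|R_T\|_2$ lie on the unit sphere of the complex span of $1$ and $X$. Thus every subsequence has a further subsequence along which $Q_T(X)/\|R_T\|_2\to R_*(X)$ in $L^2$, with $E|R_*(X)|^2=1$.

By the Riemann–Lebesgue lemma, $\operatorname{Re}(\omega(x_0)e^{iTX}R_*(X))$ has mean tending to 0 and variance tending to $1/2$. It is dominated by $|R_*(X)|\in L^2$, so Lindeberg's condition holds. The $o_{L^2}(1)$ remainder affects neither the limiting variance nor the limit law. This proves both assertions. ∎
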